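\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A Short Proof that Biased Flat Partitions are Not the Most Noise Stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heilman, Mossel and Neeman showed that a flat partition of Gaussian space into
three or more cones of unequal measures never optimizes noise stability. We
give an elementary proof of about one page, valid for every number of parts
$k\geq3$ and for both signs of the correlation. It uses an exchange of two
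small balls, one power series and bounded convergence. For standard simplices,
the case relevant to plurality voting, a reflection replaces the power series
and the limits.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{noise stability} of a partition is the probability that two
correlated random points fall in the same part. Among partitions of Gaussian
space into two parts of given measures, a pair of half-spaces is optimal,
whatever the measures are \cite{borell}. This theorem of Borell underlies the
Majority is Stablest Theorem \cite{moo}.

\subsection{Three or more parts}
With more parts, the natural candidates are plurality \cite{kkmo} and its
Gaussian limit, the standard simplex partition \cite{im}. Translates of the
standard simplex partition do minimize Gaussian perimeter for all prescribed
measures \cite{mn}. Noise stability behaves differently. Heilman, Mossel and
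Neeman \cite[Theorem 2.6]{hmn} proved that when the measures are not all equal,
no such translate is optimal, and neither is any other shifted flat partition.

\subsection{Our Results}
We give a short, self-contained proof of their theorem. The proof allows any
number $k\geq3$ of parts, with no upper bound in terms of the dimension. It
also shows that, for either sign of the correlation, the noise stability can be
both raised and lowered.

\subsection{Proof Techniques}
We keep the plan of \cite{hmn}, which contains the only earlier proof that we
know. Optimality makes a certain function constant on a ray in the boundary
between two parts. The function is then constant on the whole line, and one
compares the two ends of that line. Most of the analysis used in \cite{hmn} to
carry out this plan can be dropped.

The main step there, \cite[Lemma 4.1]{hmn}, builds a holomorphic extension from
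the geometry of the cones, by contour integrals, growth estimates and induction
on the dimension. We translate the Gaussian density and leave the cones fixed.
This gives a power series in one line, with no geometry at all. The device is
familiar from the proof that the normal location family is complete
\cite[\S4.3]{lr}. The two limits need no tail estimates, because the integrand
is eventually constant, and our parametrization treats both signs of the
correlation together.

The first variation, \cite[Lemma 3.1]{hmn}, deforms the boundary along a vector
field and restores the measures with the implicit function theorem. We exchange
two balls of equal measure. Such exchanges are standard: Heilman and Tarter use
one for positive correlation in \cite[\S2]{ht}, and related arguments appear in
\cite{kn,heilman14}.

For standard simplices, the reflection argument of \S\ref{secvoting} avoids
analytic continuation altogether.

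\subsection{The Case of Equal Measures}
The Standard Simplex Conjecture \cite{im} predicts that the centered standard
simplex is optimal when the measures are equal. For three parts, this is proved
for small positive correlation in \cite{heilman14,ht}, and for correlations in
$[-1/2,2/5]$ in \cite{heilman26}. A recent preprint of Lu \cite{lu} disproves it
for each positive correlation when the number of parts is large. It also shows
that an equal-measure maximizer with convex parts must be the standard simplex.
Our proofs use none of these results.

\section{Definitions and Statement of the Main Result}

\subsection{Gaussian Noise Stability}
Let $G$ be a standard Gaussian vector in $\R^n$, with law $\gamma_n$.
Throughout, $0<|\rho|<1$ and $\sigma:=\sqrt{1-\rho^2}$. For bounded measurable
$f\colon\R^n\to\R$, put
\begin{equation}\label{ou}
T_\rho f(x):=\E f(\rho x+\sigma G)
=(2\pi\sigma^2)^{-n/2}\int_{\R^n}f(z)\,e^{-|z-\rho x|^2/(2\sigma^2)}\,dz.
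\end{equation}
The integral formula shows that $T_\rho f$ is continuous, and that
$\int gT_\rho f\,d\gamma_n$ is symmetric in $f$ and $g$.

\begin{definition}[\textbf{Noise Stability}]
A \emph{partition} of $\R^n$ is a cover $A=\{A_i\}_{i=1}^k$ by measurable sets
whose pairwise intersections are null. Its \emph{volumes} are
$a_i:=\gamma_n(A_i)$, and its \emph{noise stability} is
\[
S_\rho(A):=\sum_{i=1}^k\int_{\R^n}1_{A_i}T_\rho1_{A_i}\,d\gamma_n.
\]
We call $A$ \emph{extremal} if it maximizes or minimizes $S_\rho$ among all
partitions with the same volumes.
\end{definition}

\begin{definition}[\textbf{Flat Partitions}]
Let $y_1,\ldots,y_k\in\R^n$ be distinct, and let $y\in\R^n$. Call $\ip{x}{y_i}$
the \emph{score} of $i$ at $x$. The associated \emph{flat partition} is
\[
A_i:=y+C_i,\qquad
C_i:=\{x\in\R^n\colon\ip{x}{y_i}=\max_{\ell}\ip{x}{y_\ell}\}.
\]
It is a \emph{standard simplex partition} if $|y_i|=1$ and
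$\ip{y_i}{y_j}=-1/(k-1)$ for all $i\neq j$.
\end{definition}

Every flat partition in the sense of \cite[Definition 2.4]{hmn} has this form.

\subsection{Biased Flat Partitions are not Optimal}

\begin{theorem}\label{main}
Let $k\geq3$ and $0<|\rho|<1$. Let $A=\{A_i\}_{i=1}^k$ be a flat partition of
$\R^n$ with positive volumes $a=(a_1,\ldots,a_k)$. If $A$ is extremal, then
$A_i=C_i$ and $a_i=1/k$ for all $i$. In particular, if
$a\neq(1/k,\ldots,1/k)$, then
\[
\inf_B S_\rho(B)<S_\rho(A)<\sup_B S_\rho(B),
\]
where $B$ ranges over the partitions of $\R^n$ with volumes $a$.
\end{theorem}

Theorem 2.6 of \cite{hmn} is the case $k=n+1$, $y\neq0$, with the right
inequality for $\rho>0$ and the left one for $\rho<0$.

\begin{remark}
The conditions $k\geq3$ and $a_i>0$ are implicit in \cite[Theorem 2.6]{hmn},
and they cannot be omitted. Indeed, a pair of half-spaces is optimal
\cite{borell}, and the vectors $(1,1),(-1,1),(0,1)$ define two half-planes and
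a line. In general, null parts can be deleted without changing the other parts.
Theorem \ref{main} then gives both strict inequalities, unless what remains is
a pair of half-spaces or a partition into cones $C_i$ of equal volumes. This
second exception also contains optimal partitions \cite{ht}.
\end{remark}

\subsection{Organization}
In \S\ref{secvar} we derive a necessary condition for extremality, and in
\S\ref{secline} we find what it forces on two adjacent parts. Theorem
\ref{main} follows in \S\ref{secmain}. The separate argument for standard
simplices is in \S\ref{secvoting}.

\section{The First Variation}\label{secvar}

\begin{lemma}[\textbf{Exchanging Two Balls}]\label{swap}
Let $A$ be an extremal flat partition with positive volumes, and let $i\neq j$.
Then $T_\rho(1_{A_i}-1_{A_j})$ is constant on $A_i\cap A_j$.
\end{lemma}

\begin{proof}
Put $f:=1_{A_i}-1_{A_j}$, and let $x,x'\in A_i\cap A_j$ and $r>0$. Both parts
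are convex with nonempty interior. So we can choose a ball $U$ in the interior
of $A_i$ within distance $r$ of $x$, and a ball $U'$ in the interior of $A_j$
within distance $r$ of $x'$. Shrink one of them so that
$\gamma_n(U)=\gamma_n(U')>0$.

Give $U$ to $A_j$ and $U'$ to $A_i$. The volumes are unchanged, and the two
indicators become $1_{A_i}+g$ and $1_{A_j}-g$, where $g:=1_{U'}-1_U$. Hence
$S_\rho$ changes by
\[
2\int g\,(T_\rho f+T_\rho g)\,d\gamma_n
=2\gamma_n(U)\bigl(T_\rho f(x')-T_\rho f(x)+o(1)\bigr)\qquad(r\to0),
\]
since $T_\rho f$ is continuous and $\sup|T_\rho g|=O(r^n)$ by \eqref{ou}. If
$T_\rho f(x')\neq T_\rho f(x)$, the change is nonzero for small $r$, and
interchanging $x$ and $x'$ gives a change of the opposite sign. Then $A$ is
neither a maximizer nor a minimizer.
\end{proof}

\section{The Ornstein-Uhlenbeck Operator Along a Line}\label{secline}

Call two indices $i\neq j$ \emph{adjacent} if there is a unit vector $w$ with
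\begin{equation}\label{adj}
\ip{w}{y_i}=\ip{w}{y_j}>\ip{w}{y_\ell}\qquad\text{for all }\ell\neq i,j.
\end{equation}
For such $i,j,w$, put $F:=1_{C_i}-1_{C_j}$ and $b:=(\rho-1)y/\sigma$. Since $F$
is invariant under positive dilations, \eqref{ou} gives
\begin{equation}\label{hdef}
h(t):=T_\rho(1_{A_i}-1_{A_j})\Bigl(y+\frac{\sigma t}{\rho}\,w\Bigr)
=\E F(b+G+tw),\qquad t\in\R.
\end{equation}
The point $y+(\sigma t/\rho)w$ lies in $A_i\cap A_j$ whenever $t/\rho\geq0$.

\begin{lemma}[\textbf{Adjacent Parts}]\label{line}
Let $A$ be a flat partition with $k\geq3$, and let $i,j$ be adjacent. Suppose
that $T_\rho(1_{A_i}-1_{A_j})$ equals a constant $c$ on $A_i\cap A_j$. Then
$c=0$ and $\ip{y}{y_i}=\ip{y}{y_j}$.
\end{lemma}

\begin{proof}
The law of $G+tw$ has density $e^{t\ip{w}{z}-t^2/2}$ with respect to
$d\gamma_n(z)$. So for all $t\in\R$,
\[
e^{t^2/2}(h(t)-c)=\E\bigl[(F(b+G)-c)\,e^{t\ip{w}{G}}\bigr]
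=\sum_{m=0}^\infty\frac{t^m}{m!}\,\E\bigl[(F(b+G)-c)\ip{w}{G}^m\bigr].
\]
The expansion is valid because $F$ is bounded and $\E e^{|t\ip{w}{G}|}<\infty$.
This power series vanishes on the half-line $t/\rho\geq0$, so it vanishes
identically. Thus $h=c$ on $\R$.

Now fix $z\in\R^n$, and use \eqref{adj} to compare the scores at $z+tw$. For
$t$ sufficiently negative, a third index beats both $i$ and $j$, so
$F(z+tw)=0$. For $t$ sufficiently positive, $i$ and $j$ beat all other indices,
so $F(z+tw)=\sign\ip{z}{y_i-y_j}$. By bounded convergence in \eqref{hdef},
\[
0=\lim_{t\to-\infty}h(t)=c=\lim_{t\to+\infty}h(t)=\E\sign\ip{b+G}{y_i-y_j}.
\]
A nondegenerate Gaussian variable that is equally likely to be positive or
negative has mean zero. Hence $\ip{b}{y_i-y_j}=0$, that is,
$\ip{y}{y_i-y_j}=0$.
\end{proof}

\section{The Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that the adjacency graph is connected. No $y_\ell$ lies strictly
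between two others $y_i,y_j$, since $C_\ell$ would then lie in the null set
$(y_i-y_j)^\perp$. So the points at which some three scores agree form finitely
many subspaces of codimension two, and the complement $\Omega$ of their union is
connected. The nonempty, relatively closed sets $C_i\cap\Omega$ cover $\Omega$,
and two of them meet only if their indices are adjacent. The graph is therefore
connected.

Suppose that $A$ is extremal. By Lemmas \ref{swap} and \ref{line},
$\ip{y}{y_i}=\ip{y}{y_j}$ for adjacent $i,j$, and hence for all $i,j$.
Translation by $y$ thus adds the same number to every score, so $A_i=C_i$ for
all $i$. In particular $0\in A_i\cap A_j$. For adjacent $i,j$, the conclusion
$c=0$ of Lemma \ref{line} now gives
\[
0=T_\rho(1_{C_i}-1_{C_j})(0)=\E(1_{C_i}-1_{C_j})(\sigma G)=a_i-a_j.
\]
By connectedness, all the volumes are equal.
\end{proof}

\section{Voting Interpretation}\label{secvoting}

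Think of the scores as vote totals. Then $h(t)$ is the probability that
candidate $i$ wins minus the probability that candidate $j$ wins, and increasing
$t$ weakens all of their rivals. Plurality corresponds to the standard simplex.
This is the only case of Theorem \ref{main} needed in \cite[\S6]{hmn} to deduce
that plurality is not stablest in a slightly biased election. In this case,
weakening the rivals always widens the lead of the stronger of $i$ and $j$.

\begin{prop}[\textbf{Reflection}]\label{reflect}
Let $A$ be a standard simplex partition with $k\geq3$, and suppose that
$\ip{y}{y_i}\neq\ip{y}{y_j}$. Then $w:=(y_i+y_j)/|y_i+y_j|$ satisfies
\eqref{adj}, and the function $h$ in \eqref{hdef} is strictly monotone.
\end{prop}

\begin{proof}
At $y_i+y_j$, the scores of $i$ and $j$ equal $(k-2)/(k-1)$ and the others equal
$-2/(k-1)$. This gives \eqref{adj}. Let $N:=(y_i-y_j)/|y_i-y_j|$. The reflection
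$R$ in $N^\perp$ interchanges $y_i$ and $y_j$, and it fixes $w$ and the other
$y_\ell$. So $RC_i=C_j$. Writing $\varphi$ for the density of $b+G$, we get
\[
h(t)=\int_{C_i-tw}\bigl(\varphi(z)-\varphi(Rz)\bigr)\,dz,
\qquad
\frac{\varphi(z)}{\varphi(Rz)}=e^{2\ip{b}{N}\ip{z}{N}}.
\]
In the interior of $C_i-tw$ we have $\ip{z}{N}>0$, so the integrand has the sign
of $\ip{b}{N}\neq0$. The domain grows strictly with $t$, because $w\in C_i$ and
$-w\notin C_i$. Each increment has positive measure, since the domains are
closed and convex with nonempty interior.
\end{proof}

The cones $C_i$ of a standard simplex are congruent, so unequal volumes force
$\ip{y}{y_i}\neq\ip{y}{y_j}$ for some $i,j$. Thus Lemma \ref{swap} and
Proposition \ref{reflect} alone show that a standard simplex partition with
$k\geq3$ and unequal volumes is not extremal.

\end{document}
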